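# Where does a typical coin take a quantum walker?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum walk on the line whose coin is one fixed $M\times M$ matrix from the circular unitary or orthogonal ensemble. We obtain the averaged site distribution exactly, for every even $M$ and every time. We then prove that a single typical large coin follows an explicit limit law at all large times simultaneously. This law is Gaussian well before and well after the Heisenberg time $t\sim M$, and is a non-Gaussian mixture in between. A local version, valid for $t\ll M^{3/2}/\ln M$, gives the site entropy and participation ratio. Both are strictly lowered by breaking time-reversal symmetry once $t$ is comparable to $M$.

## I. INTRODUCTION

Coined quantum walks have been widely studied as counterparts of classical random walks, and with a fixed coin they generically spread ballistically [1]. Lakshminarayan [2] asked what happens when the coin is a large quantized chaotic map. He introduced the site entropy and participation ratio as measures of spreading. He found numerically that chaos raises both, and that breaking time-reversal (TR) symmetry slows the walk. In this paper we compute these quantities, and prove the TR effect, for the random matrix coins that model quantum chaos.

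For such coins Wójcik and Dorfman [3] calculated the ensemble-averaged mean squared displacement (m.s.d.), which crosses over from diffusive to ballistic growth at $t\sim M$. Omanakuttan and Lakshminarayan [4] went beyond the second moment by relating the walk to a Loschmidt echo. Treating different powers of the coin as independent, they obtained the classical binomial distribution as an approximation for the diffusive regime. The averaged echo of large Gaussian Hamiltonians had been found by supersymmetry by Stöckmann and Schäfer [5]. To our knowledge, neither the exact distribution of the walker nor its large-$M$ behaviour for an individual coin has been established.

Let the coin space have dimension $M=2n\ge4$. Let $P_R,P_L$ be complementary diagonal projectors of rank $n$, and write $Z=P_R-P_L$. One step of the walk is

$$E=\sum_{x\in\mathbb Z}\big(|x+1\rangle\langle x|\otimes P_R+|x-1\rangle\langle x|\otimes P_L\big)(I\otimes U).$$

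The coin $U$ is drawn once and then kept fixed. It is either Haar unitary (CUE, $\beta=2$, no TR symmetry) or an invariantly distributed symmetric unitary (COE, $\beta=1$, TR symmetric). As in [2], the walker starts at the origin with a maximally mixed coin:

$$p_t(x)=\frac1M\big\|\langle x|E^t|0\rangle\big\|^2 ,$$

where $\|\cdot\|$ is the Hilbert–Schmidt norm. The m.s.d., entropy and participation number are

$$d^2(t)=\sum_x x^2p_t(x),\qquad S(t)=-\sum_xp_t(x)\ln p_t(x),\qquad R(t)=\Big(\sum_xp_t(x)^2\Big)^{-1}.$$

On a ring of $L>2t$ sites, the measures of [2] are $S/\ln L$ and $R/L$. Throughout,

$$s=s_t=\sqrt{t+t^2/M},\qquad m=\min(t,M).$$

Angle brackets denote the average over coins, $\mathbb E$ an auxiliary classical average, and $C,c$ positive absolute constants.

The limit laws are Gaussians with a random variance. For $0<\tau<\infty$ define a random variable $v$ as follows. For $\beta=2$ it has density

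$$h_2(v)=\frac{v}{2\tau^3},\qquad \tau|1-\tau|<v<\tau(1+\tau). \tag{1}$$

For $\beta=1$ it is $v=\tau(1+\tau-2y)+z^2$, where $(y,z)$ has density

$$\frac{2\,v\,z\,y(1-y)}{(\tau^2-z^2)^2\sqrt{[(\tau-y)^2-z^2]\,[(\tau-y+1)^2-z^2]}} \tag{2}$$

on $0<y<\min(1,\tau)$, $0<z<\tau-y$. These are the weights that appear in the echo formulas of [5]. We derive them here for the walk from an exact finite formula. Put $V=v/(\tau+\tau^2)$, with $V=1$ at $\tau=0$ and $V=2/\beta$ at $\tau=\infty$, and define

$$g_{\beta,\tau}(u)=\mathbb E\big[(2\pi V)^{-1/2}e^{-u^2/2V}\big].$$

**Theorem.** *Let $M\to\infty$.*

*(a) For any $t_0(M)\to\infty$,*

$$\sup_{t\ge t_0}\ \sup_{u}\Big|\sum_{x\le us_t}p_t(x)-\int_{-\infty}^u g_{\beta,t/M}\Big|\to0\quad\text{in probability.}$$

*(b) Let $t\to\infty$, $t/M\to\tau\in[0,\infty]$ and $t=o(M^{3/2}/\ln M)$, and write $g=g_{\beta,\tau}$. Define the histogram $\rho_t(u)=\frac s2p_t(x)$ for $|su-x|<1$, $x\equiv t \pmod 2$. Then $\langle\int(\rho_t-g)^2\rangle\to0$, and in probability*

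$$\frac{d^2(t)}{s^2}\to\mathbb EV,\qquad S(t)-\ln\frac s2\to-\int g\ln g,\qquad \frac{R(t)}{s}\to\frac1{2\int g^2}.$$

*(c) For every $\tau\in(0,\infty]$, each of these three limits is strictly larger for $\beta=1$ than for $\beta=2$.*

The exact averaged distribution is Eq. (10) below. The passage to a single coin rests on the variance bound (18), which holds for all $M$ and $t$.

## II. RANDOM COINS

### A. The averaged walk

Define the echo amplitude

$$f(U,A)=\frac1M\operatorname{tr}\big[U^{-t}(AU)^t\big].$$

Since $\sum_xe^{ikx}\langle x|E^t|0\rangle=(e^{ikZ}U)^t$, the characteristic function of the walker is

$$\hat p_t(q)=\sum_xp_t(x)e^{iqx}=\int_0^{2\pi}\frac{dk}{2\pi}\,f(U_k,e^{iqZ}),\qquad U_k=e^{ikZ/2}Ue^{ikZ/2}. \tag{3}$$

Each $U_k$ has the same distribution as $U$.

Let $\mathcal M$ be the manifold of allowed coins, with the Hilbert–Schmidt metric. The ensemble is its normalized volume, and is invariant under conjugation by $K=\mathrm U(M)$ for $\beta=2$ and $K=\mathrm O(M)$ for $\beta=1$. On functions of the eigenangles the Laplacian is

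$$\mathcal L=\sum_j\partial_j^2+\frac\beta2\sum_{i<j}\cot\frac{\theta_{ij}}2\,(\partial_i-\partial_j),\qquad\theta_{ij}=\theta_i-\theta_j .$$

Let $\varphi_\lambda$ be the Jack polynomials in the eigenvalues, with parameter $\alpha=2/\beta$ and normalization $\varphi_\lambda(I)=1$. They are indexed by integers $\lambda_1\ge\dots\ge\lambda_M$. We use three standard facts [6,7].

First, they form an orthogonal basis of the symmetric trigonometric polynomials, and

$$-\mathcal L\varphi_\lambda=\mathcal E_\lambda\varphi_\lambda,\qquad \mathcal E_\lambda=\sum_i\lambda_i^2+\frac\beta2\sum_i(M+1-2i)\lambda_i. \tag{4}$$

Second, for $A,U\in\mathcal M$,

$$\int_K\varphi_\lambda(A\Omega U\Omega^{-1})\,d\Omega=\varphi_\lambda(A)\varphi_\lambda(U). \tag{5}$$

Third, their monomial coefficients are nonnegative. Thus

$$\varphi_\lambda(e^{i\operatorname{diag}\theta})=\mathbb E\,e^{i\mu\cdot\theta} \tag{6}$$

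for an exchangeable random integer vector $\mu$ with $\sum\mu_i=|\lambda|=\sum\lambda_i$.

Let $G=\sum G_\lambda$ be a symmetric trigonometric polynomial, split into its Jack components. For a unitary $X=\sum e^{i\theta_j}\Pi_j$ put $H_G(X)=\sum_j(\partial_jG)\Pi_j$. First-order perturbation theory gives $dG=-i\operatorname{tr}(H_GX^{-1}dX)$. For real $G$, the gradient at $U\in\mathcal M$ is therefore $iUH_G(U)$, which is tangent to $\mathcal M$ for both values of $\beta$. Green's formula, extended complex-linearly, reads

$$\big\langle\overline{(-\mathcal LG)}\,\Phi\big\rangle=\big\langle d\Phi[\,iUH_G(U)^\dagger]\big\rangle \tag{7}$$

for every smooth $\Phi$ on $\mathcal M$. Take $\Phi(U)=G(AU)$ with $A$ diagonal and unitary, and evaluate the left side by (4) and (5). This gives

$$\big\langle\operatorname{tr}H_G(U)^\dagger H_G(AU)\big\rangle=\sum_\lambda\mathcal E_\lambda\,\langle|G_\lambda|^2\rangle\,\varphi_\lambda(A). \tag{8}$$

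Now choose $G=\operatorname{tr}U^t$, so that $H_G=itU^t$, and write $F_\lambda=\langle|G_\lambda|^2\rangle$. Then

$$\langle f(U,A)\rangle=\sum_{\lambda\vdash t}w_\lambda\varphi_\lambda(A),\qquad w_\lambda=\frac{\mathcal E_\lambda F_\lambda}{Mt^2}. \tag{9}$$

This is a finite circular-ensemble form of the relation between fidelity and parametric level correlations found in [8]. Setting $A=I$ shows that the $w_\lambda$ are probabilities. By (3) and (6),

$$\langle p_t(x)\rangle=\sum_{\lambda\vdash t}w_\lambda\,\mathbb P_\lambda\Big(\sum_jZ_{jj}\mu_j=x\Big). \tag{10}$$

The $F_\lambda$ follow from the known expansion of power sums in Jack polynomials and their norms [6], as used by Jiang and Matsumoto [9]. For partitions with at most $M$ rows,

$$F_\lambda=\alpha^2t^2\prod_{(i,j)\ne(1,1)}(\alpha j-\alpha-i+1)^2\ \prod_{(i,j)}\frac{M+\alpha j-\alpha-i+1}{(M+\alpha j-i)(\alpha a+l+1)(\alpha a+l+\alpha)}. \tag{11}$$

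The products run over the cells of $\lambda$, and $a,l$ are the arm and leg lengths of the cell.

For the CUE only the hooks $\lambda=(t-b,1^b)$ with $0\le b<m$ survive. They have $F_\lambda=1$ and

$$\mathcal E_\lambda=t(M+t-1-2b),\qquad w_\lambda=\frac{M+t-1-2b}{Mt}. \tag{12}$$

Here (10) has an elementary meaning. Hook Schur functions satisfy [6]

$$1+(\zeta+\zeta')\sum_{a,b\ge0} s_{(a+1,1^b)}\,\zeta^a\zeta'^b=\prod_i\frac{1+\zeta'x_i}{1-\zeta x_i}.$$

Applying $\sum x_i\partial/\partial x_i$ gives

$$t\,s_{(t-b,1^b)}=\sum_ix_i\,h_{t-1-b}(x,x_i)\,e_b(x\setminus x_i),$$

in terms of complete and elementary symmetric polynomials. So take $n$ balls marked $+1$ and $n$ marked $-1$, and proceed as follows.

1. Choose $b$ with probability (12), and pick one ball uniformly.
2. From an urn holding all $M$ balls and an extra copy of the picked one, make $t-1-b$ Pólya draws, returning each drawn ball with a duplicate.
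3. Independently, make $b$ draws without replacement from the $M-1$ balls not picked.

The sum of the $t$ marks has exactly the distribution $\langle p_t\rangle$.

For the COE the surviving partitions are $(t)$ and $(r,r',1^b)$, with $r\ge r'\ge1$, $0\le b\le M-2$ and $r+r'+b=t$. Put $\gamma_j=4^{-j}\binom{2j}j$. Evaluating (11) row by row gives $F_{(t)}=n\gamma_n/[(n+t)\gamma_t\gamma_{n+t}]$ and

$$F_{(r,r',1^b)}=\frac{t^2(2r-2r'+1)(b+1)(M-b-1)}{(2r+b)(2r+b+1)(2r'+b-1)(2r'+b)}\cdot\frac{\gamma_{r'-1}\,\gamma_{n+r'-1}}{r(n+r)\,\gamma_r\,\gamma_{n+r}}. \tag{13}$$

We will also need the form factor $F(t)=\langle|\operatorname{tr}U^t|^2\rangle=\sum_\lambda F_\lambda$. It equals $m$ for the CUE, and for the COE [10]

$$F(t)=2m-t\sum_{j=1}^m\frac1{j+\max(t,M)-(M+1)/2}.$$

In both cases $F(t)\le2m$. For $t\ge M$, Jensen's inequality gives $F(t)\le M$.

### B. From diffusion to ballistic motion

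We first show that each term of (9) is nearly Gaussian. From now on

$$Q=\operatorname{diag}(q_1,\dots,q_n,-q_1,\dots,-q_n),$$

with the basis ordered so that $qZ$ has this form. Write $\mu_{ij}=\mu_i-\mu_j$. Exchangeability gives

$$\varphi_\lambda(e^{iQ})=\mathbb E\prod_{j=1}^n\cos(q_j\mu_{j,j+n}).$$

Insert (6) into (4) and symmetrize each pair term. The result is

$$\mathcal E_\lambda\,\mathbb Ee^{i\mu\cdot\theta}=\sum_j\mathbb E\,\mu_j^2e^{i\mu\cdot\theta}+\frac\beta2\sum_{i<j}\mathbb E\Big[\mu_{ij}\cot\frac{\theta_{ij}}2\,\sin\frac{\mu_{ij}\theta_{ij}}2\;e^{i\mu\cdot\theta^{(ij)}}\Big], \tag{14}$$

where $\theta^{(ij)}$ is $\theta$ with $\theta_i$ and $\theta_j$ replaced by their mean. Set $\theta=0$ and use $\sum_{i<j}\mu_{ij}^2=M\sum\mu_j^2-|\lambda|^2$. The variance of $\sum Z_{jj}\mu_j$ is then

$$\sigma_\lambda^2=n\,\mathbb E\mu_{12}^2=\frac{M\mathcal E_\lambda-|\lambda|^2}{(M-1)(1+\beta M/2)}\le\frac{2\mathcal E_\lambda}M. \tag{15}$$

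With (12) this reproduces the CUE m.s.d. of [3], which is $t+t(t-1)(t-2)/[3(M^2-1)]$ for $t\le M$ and $t^2/(M+1)+M/3$ afterwards.

Now let $\lambda\vdash t$. The binomial formula $\varphi_\lambda(I+X)=\sum_\kappa\binom\lambda\kappa\varphi_\kappa(X)$ has nonnegative coefficients [11]. Taking $X$ scalar shows that the coefficients with $|\kappa|=j$ sum to $\binom tj$. Taking $X=\operatorname{diag}(x,0,\dots,0)$ leaves only one-row $\kappa$, and yields

$$\mathbb E\binom{\mu_1}j\le\binom tj\frac{(\beta/2)_j}{(M\beta/2)_j},$$

with rising factorials on the right. Hence

$$\mathbb E\mu_1^4\le C\Big(\frac tM+\frac{t^4}{M^4}\Big)\le \frac{Cs^4}{Mm}.$$

Differentiate (14) twice along $\theta=(\epsilon,-\epsilon,0,\dots,0)$ at $\epsilon=0$. Up to a common sign, each pair with $i,j\ge3$ contributes $\frac\beta2\mathbb E\mu_{12}^2\mu_{34}^2$. Each of the other $O(M)$ terms on the right is $O(\mathbb E\mu_1^4)$. Subtracting $\mathbb E\mu_{12}^2$ times the undifferentiated equation gives

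$$|\operatorname{Cov}(\mu_{12}^2,\mu_{34}^2)|\le C\,\mathbb E\mu_1^4/M.$$

Therefore $\Gamma=\sum_j q_j^2\mu_{j,j+n}^2$ has variance at most $C\,\mathbb E\mu_1^4\sum q_j^4$. Now use $|\cos x-e^{-x^2/2}|\le Cx^4$ and $|\mathbb Ee^{-\Gamma/2}-e^{-\mathbb E\Gamma/2}|\le\frac18\operatorname{Var}\Gamma$. We obtain

$$\Big|\varphi_\lambda(e^{iQ})-\exp\Big(-\frac{\sigma_\lambda^2\operatorname{tr}Q^2}{2M}\Big)\Big|\le\frac{Cs^4}{m}\,\frac{\operatorname{tr}Q^4}M. \tag{16}$$

Since $\mathcal E_\lambda\le t^2+Mt$, we have $\sigma_\lambda^2\le2s^2$. The variance bound for $\Gamma$ with all $q_j=1$ then gives $\sum_x x^4\langle p_t(x)\rangle\le Cs^4$.

It remains to show that $\sigma_\lambda^2/s^2$, with $\lambda$ distributed according to $w$, converges in law to $V$ when $t/M\to\tau$.

*The case $\tau=0$.* Equation (4) gives $\mathcal E_\lambda=\beta Mt/2+O(t^2)$. So $\sigma_\lambda^2/t\to1$ uniformly in $\lambda$.

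*The case $\tau=\infty$.* The variable $t^2/\mathcal E_\lambda$ is at least $(1+M/t)^{-1}$, and its mean is $F(t)/M\le1$. It therefore tends to $1$ in probability, and (15) gives $\sigma_\lambda^2/s^2\to2/\beta$.

*The case $0<\tau<\infty$.* Put $y=b/M$. For the CUE, $\sigma_\lambda^2/M\to\tau(1+\tau-2y)$, and (12) is a Riemann sum for (1).

For the COE put also $z=(r-r')/M$. Here

$$\mathcal E_\lambda=r^2+r'^2-r'+\tfrac12(M-1)t-\tfrac12b(b+1),$$

so $\sigma_\lambda^2/M\to\tau(1+\tau-2y)+z^2$. Each partition occupies an area $2/M^2$ in the $(y,z)$ plane. Substituting $\gamma_j\sim(\pi j)^{-1/2}$ in (13) shows that $M^2w_\lambda/2$ converges to (2) at interior points. Moreover (13) gives

$$M^2w_\lambda\le C_\tau\Big(\frac{r'}M\Big)^{-1/2}\Big(\frac{r'+b}M\Big)^{-1}.$$

This majorant is decreasing and integrable on the bounded region concerned, so dominated convergence applies. The one-row term has $w_{(t)}=O(M^{-1/2})$ and is negligible.

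Together with (16), this proves that

$$\langle\hat p_t(\xi/s)\rangle\to\hat g_{\beta,\tau}(\xi)\qquad\text{whenever } M,t\to\infty,\ t/M\to\tau .$$

Since convergence holds along every such sequence, a diagonal argument shows that the law of $V$ is weakly continuous in $\tau\in[0,\infty]$.

We record one bound on small variances. By (15), $\sigma_\lambda^2\le\epsilon s^2$ forces $\mathcal E_\lambda\le t^2/M+\epsilon Ms^2$. Using (9), $F(t)\le2m$ and $ms^2\le2t^2$,

$$\sum_{\sigma_\lambda^2\le\epsilon s^2}w_\lambda\le\frac2M+4\epsilon. \tag{17}$$

In particular $\mathbb P(V\le\epsilon)\le4\epsilon$, so $g_{\beta,\tau}$ is bounded.

### C. A single coin

We now prove that, for all $M$, $t$ and $Q$,

$$\operatorname{Var}f(U,e^{iQ})\le C\,\frac{t^2\operatorname{tr}Q^2}{M^3}. \tag{18}$$

Applying concentration of measure directly, with the Lipschitz constant $2t/\sqrt M$ of $f$, gives only $Ct^2/M^2$. That says nothing at the Heisenberg time. We instead treat eigenvectors and eigenvalues separately. Write $A=e^{iQ}$ and $W=AU$, and let $f_0$ be the conditional mean of $f$ given the eigenvalues of $U$.

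*Eigenvectors.* Write $U=\Omega\Lambda\Omega^{-1}$, with $\Omega$ Haar distributed in $\mathrm{SU}(M)$ or $\mathrm{SO}(M)$ and independent of $\Lambda$. Then $f=f(\Lambda,A')$ with $A'=\Omega^{-1}A\Omega$. Its variation is $df=\operatorname{tr}(B\,dA')$, where $B$ has operator norm at most $t/M$. A variation of $\Omega$ gives $dA'=[A'-I,X]$ with $X=\Omega^{-1}d\Omega$. The Lipschitz constant in $\Omega$ is therefore at most $2t\|Q\|/M$.

These groups satisfy a Poincaré inequality with constant $C/M$ [12]. Hence $\langle|f-f_0|^2\rangle\le Ct^2\operatorname{tr}Q^2/M^3$.

*Eigenvalues.* As in the Helffer–Sjöstrand method [13], we express the variance through a Poisson equation. The function $f_0$ is a symmetric trigonometric polynomial, so we can solve $-\mathcal LG=f_0-\langle f_0\rangle$ in the same class. Then

$$\operatorname{Var}f_0=\sum_\lambda\mathcal E_\lambda^2\langle|G_\lambda|^2\rangle.$$

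Put $H=H_G(U)^\dagger$. By (7) we also have $\operatorname{Var}f_0=\langle df[iUH]\rangle$. Since $H$ commutes with $U$, differentiation gives

$$df[iUH]=\frac iM\sum_{j=1}^t\operatorname{tr}\big(U^{-t}\,[W^j,H]\,W^{t-j}\big).$$

The matrix $H_G(W)^\dagger$ commutes with $W$, so it may be subtracted from $H$ inside each commutator. Therefore

$$|df[iUH]|\le\frac{2t}{\sqrt M}\,\|H_G(U)-H_G(W)\|.$$

The eigenvalues of $W$ have the same law as those of $U$, because $W$ is conjugate to $A^{1/2}UA^{1/2}$. So (8) gives

$$\big\langle\|H_G(U)-H_G(W)\|^2\big\rangle=2\sum_\lambda\mathcal E_\lambda\langle|G_\lambda|^2\rangle\big(1-\varphi_\lambda(A)\big)\le\frac{2\operatorname{tr}Q^2}{M^2}\operatorname{Var}f_0 .$$

In the last step we used

$$1-\varphi_\lambda(A)\le\frac{\sigma_\lambda^2\operatorname{tr}Q^2}{2M}\le\frac{\mathcal E_\lambda\operatorname{tr}Q^2}{M^2},$$

which follows from the cosine product and (15) for every $\lambda$. The Cauchy–Schwarz inequality now yields $\operatorname{Var}f_0\le8t^2\operatorname{tr}Q^2/M^3$. This completes the proof of (18).

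Fix $\xi$ and put $\chi_t=\hat p_t(\xi/s_t)$. Equations (3) and (18) give $\operatorname{Var}\chi_t\le C\xi^2/M$ at every time. To obtain part (a) we must control all times together.

*Times $t\le M^4$.* The definition of $f$ gives $|\hat p_{t+1}(q)-\hat p_t(q)|\le|q|$, and $\hat p_t$ is $t$-Lipschitz in $q$. Since $s_{t+1}/s_t\le1+1/t$, it follows that

$$|\chi_{t+1}-\chi_t|\le2|\xi|/s_t .$$

Now $\sum_{t\le M^4}1/s_t\le C\sqrt M\ln M$. So there is a deterministic set of $O_\xi(\epsilon^{-1}\sqrt M\ln M)$ times whose values of $\chi$ approximate all the others to within $\epsilon$, for every coin. The sum of the variances over this set tends to zero. Thus $\langle\sup_{t\le M^4}|\chi_t-\langle\chi_t\rangle|\rangle\to0$.

*Times $t\ge M^4$.* Put $T=M^2$ and

$$Z_T=\frac1T\sum_{j=1}^TU^{-j}ZU^j,\qquad Z_\infty=\sum_j\Pi_jZ\Pi_j,\qquad\Delta=\frac{\|Z_T-Z_\infty\|}{\sqrt M},$$

where $\Pi_j$ are the eigenprojectors of $U$. In the eigenbasis of $U$, the off-diagonal elements of $Z$ are independent of the eigenvalues and have mean square at most $1/(M-1)$. With $F(0)=M^2$, our bounds on the form factor give

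$$\langle\Delta^2\rangle\le\frac1{M(M-1)T^2}\sum_{j,j'=1}^T\big(F(|j-j'|)-M\big)\le\frac4T .$$

For $W=e^{iqZ}U$, the matrix $U^{-T}W^T$ is an ordered product of the factors $\exp(iqU^{-j}ZU^j)$. Expanding to first order,

$$M^{-1/2}\|W^T-U^Te^{iqTZ_\infty}\|\le|q|T\Delta+q^2T^2.$$

As $Z_\infty$ commutes with $U$, telescoping over blocks of length $T$ gives

$$\Big|f(U,e^{iqZ})-\frac1M\operatorname{tr}e^{iqtZ_\infty}\Big|\le|q|t\Delta+q^2tT+2|q|T.$$

For $q=\xi/s_t$ and $t\ge M^4$, this shows that $f$ is within $|\xi|\sqrt M\Delta+C_\xi/M$ of $M^{-1}\operatorname{tr}e^{i\xi\sqrt MZ_\infty}$. The latter does not depend on $t$. Averaging over $k$ in (3),

$$\Big\langle\sup_{t\ge M^4}|\chi_t-\chi_{M^4}|\Big\rangle\le C_\xi M^{-1/2}.$$

Combine the two ranges with Section II B and the compactness of $[0,\infty]$. For each $\xi$ we get

$$\Big\langle\sup_{t\ge t_0}|\chi_t-\hat g_{\beta,t/M}(\xi)|\Big\rangle\to0.$$

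Integrate this against $e^{-\xi^2}d\xi$ by dominated convergence. The weighted $L^1$ distance between characteristic functions metrizes weak convergence. The $g_{\beta,\tau}$ form a weakly compact family with continuous distribution functions. Hence the distribution functions converge uniformly, which proves (a).

### D. Entropy and participation ratio

Weak convergence does not determine $S$ or $R$, which are sensitive to oscillations from site to site. We must also control $\hat p_t(q)$ for $q\gg1/s$. We do so by bounding the echo for a strong perturbation by the echo for a weak one.

The kernel

$$\mathcal K(A,A')=\Big\langle\big|M^{-1}\operatorname{tr}[(AU)^{-t}(A'U)^t]\big|^2\Big\rangle$$

is positive definite on $\mathcal M$, being the Gram kernel of the functions $(AU)^t\otimes\overline{(AU)^t}$. It is invariant when both arguments are mapped by $A\mapsto X'AX$. Here $X,X'$ are unitary, with $X'=X^{\mathsf T}$ if $\beta=1$.

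Restrict $\mathcal K$ to matrices made of $n$ blocks of determinant one, acting on the index pairs $(j,j+n)$. Each block ranges over a sphere $S^{\beta+1}$, and the invariance includes independent rotations of these spheres. Schoenberg's theorem for products of spheres [14] therefore gives probabilities $\pi(\ell)$ such that

$$\big\langle|f(U,e^{iQ})|^2\big\rangle=\sum_{\ell_1,\dots,\ell_n\ge0}\pi(\ell)\prod_{j=1}^n\psi_{\ell_j}(q_j). \tag{19}$$

For $\beta=1$, $\psi_\ell(q)$ is the Legendre polynomial in $\cos q$. For $\beta=2$ it is $\sin((\ell+1)q)/[(\ell+1)\sin q]$.

In both cases $\psi_\ell(q)=\sum_{j=0}^\ell c_je^{i(\ell-2j)q}$ with $\sum c_j=1$. The coefficients are $\gamma_j\gamma_{\ell-j}$ and $1/(\ell+1)$ respectively, so $c_j\ge1/[2(\ell+1)]$. Thus

$$1-\psi_\ell(q)^2=2\sum_{j,j'} c_jc_{j'}\sin^2\big((j-j')q\big)\ge\frac14\Big(1-\frac{\sin^2((\ell+1)q)}{(\ell+1)^2\sin^2q}\Big)\ge4\delta\min(1,\ell^2\sin^2q)$$

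for an absolute constant $\delta>0$. Also $1-\psi_\ell(q_0)\le2\min(1,\ell^2q_0^2)$. Whenever $|\sin q|\ge q_0>0$, it follows that

$$|\psi_\ell(q)|\le1-\delta+\delta\,\psi_\ell(q_0).$$

Let $Q_\eta$ have entries $q_j=q_0\eta_j$, where the $\eta_j$ are independent and equal $1$ with probability $\delta$ and $0$ otherwise. Equations (3) and (19) now give the comparison

$$\langle|\hat p_t(q)|^2\rangle\le\mathbb E_\eta\big\langle|f(U,e^{iQ_\eta})|^2\big\rangle\qquad(|\sin q|\ge q_0). \tag{20}$$

Take $q_0=\xi/s$ with $1\le\xi\le s$. Except with probability $e^{-cM}$, at least $\delta n/2$ of the $\eta_j$ equal $1$. By (9), (16) and (18), the right side of (20) is at most

$$B(\xi)=C\Big[\frac{\xi^2m}{M^2}+\frac{\xi^8}{m^2}+\Big(\sum_\lambda w_\lambda e^{-c\xi^2\sigma_\lambda^2/s^2}\Big)^2+e^{-cM}\Big].$$

*If $t\le4M$,* put $\xi_*=t^{1/6}$. By (17) the sum over $\lambda$ is at most $2/M+C/\xi^2$. Hence $B(\xi)\le C\xi^{-4}$ for $1\le\xi\le\xi_*$, and $sB(\xi_*)\le Ct^{-1/6}$.

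*If $t>4M$,* every contributing partition has $\lambda_1\ge(t-M)/2$. Since $\mathcal E_\lambda\ge\lambda_1^2$, Eq. (15) gives $\sigma_\lambda^2\ge cs^2$ for large $M$. Put $\xi_*=C'\sqrt{\ln M}$ with $C'$ large. Then $B(\xi)\le C(e^{-c\xi^2}+M^{-1}\ln M)$ for $1\le\xi\le\xi_*$. Also $sB(\xi_*)\le CtM^{-3/2}\ln M$, which tends to zero by hypothesis.

For $|q|\le\pi/2$ apply (20) with $\xi=\min(\xi_*,2s|q|/\pi)$. In both cases, for fixed $N\ge2$,

$$s\int_{N/s\le|q|\le\pi/2}\langle|\hat p_t(q)|^2\rangle\,dq\le CN^{-3}+o(1). \tag{21}$$

The histogram has Fourier transform $\hat\rho_t(\xi)=\hat p_t(\xi/s)\operatorname{sinc}(\xi/s)$, where $\operatorname{sinc}q=\sin q/q$. The function $|\hat p_t|$ has period $\pi$, and $\sum_j\operatorname{sinc}^2(q+\pi j)=1$. So (21) implies

$$\int_{|\xi|>N}\langle|\hat\rho_t|^2\rangle\, d\xi\le CN^{-3}+o(1).$$

On $|\xi|\le N$, Sections II B and II C give $\hat\rho_t\to\hat g$ in mean square. Since $g\in L^2$, letting $N\to\infty$ and using Parseval's identity proves $\langle\int(\rho_t-g)^2\rangle\to0$.

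The three limits in (b) follow. The m.s.d. converges because the fourth moments of $\rho_t$ are bounded in probability. For the other two, we have the exact relations

$$R(t)=\frac s{2\int\rho_t^2},\qquad S(t)=\ln\frac s2-\int\rho_t\ln\rho_t .$$

The first is continuous in $L^2$. For the second, use $|\rho\ln\rho|\le C(\rho^{3/4}+\rho^{3/2})$ and Hölder's inequality. These show that $\int\rho\ln\rho$ is $L^2$-continuous on densities with bounded second moment. This proves (b).

### E. Breaking time-reversal symmetry

Let $0<\tau<\infty$, and let $h_1$ be the density of $v$ under (2). It vanishes below $\tau|1-\tau|$, as does $h_2$. We claim that

$$h_1(v)\le\tfrac23\,h_2(v)\qquad\text{throughout the support of }h_2. \tag{22}$$

For such $v$, write $v=\tau(1+\tau-2y_0)$ with $0<y_0<\min(1,\tau)$. At fixed $v$ we have $z^2=2\tau(y-y_0)$, and the change of variables from $z$ to $v$ is $2z\,dz=dv$. Substitute

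$$\omega=2-y/\tau,\qquad\kappa^2=3-2y_0/\tau\in(1,3).$$

Then $(\tau-y)^2-z^2=\tau^2(\omega^2-\kappa^2)$ and $\tau^2-z^2=\tau^2(2\omega-\kappa^2)$. The factor $(1-y)/\sqrt{(\tau-y+1)^2-z^2}$ in (2) is at most one. Dropping it, together with the constraint $y<1$, gives

$$h_1(v)\le\frac v{\tau^3}\int_\kappa^{(1+\kappa^2)/2}\frac{(2-\omega)\,d\omega}{(2\omega-\kappa^2)^2\sqrt{\omega^2-\kappa^2}}.$$

The integrand has antiderivative $\sqrt{\omega^2-\kappa^2}/[\kappa^2(2\omega-\kappa^2)]$. Hence

$$h_1(v)\le\frac v{\tau^3}\,\frac{\kappa^2-1}{2\kappa^2}\le\frac v{3\tau^3},$$

which is (22).

Thus $V$ for the COE strictly dominates $V$ for the CUE in the stochastic order. The same holds at $\tau=\infty$, where the values are $2$ and $1$.

Write $g_\beta=g_{\beta,\tau}$. The limiting m.s.d. is $\mathbb EV$, so it is strictly larger for $\beta=1$. With $V'$ an independent copy of $V$,

$$\int g_\beta^2=\mathbb E\,[2\pi(V+V')]^{-1/2},$$

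so the participation number is also strictly larger. Finally, $|u|$ is strictly stochastically larger under $g_1$ than under $g_2$, and $-\ln g_1$ increases strictly with $|u|$. Gibbs' inequality then gives

$$-\int g_2\ln g_2\le-\int g_2\ln g_1<-\int g_1\ln g_1 .$$

This proves (c).

## III. DISCUSSION

We have shown that one typical large coin, used at every step, produces a definite site distribution that depends only on $t/M$ and the symmetry class. For $1\ll t\ll M$ the walker is asymptotically classical in both classes, with

$$R(t)\simeq\sqrt{\pi t},\qquad S(t)=\tfrac12\ln(\pi et/2)+o(1).$$

For $M\ll t\ll M^{3/2}/\ln M$ it is again Gaussian, with

$$R(t)\simeq t\sqrt{\frac{2\pi}{\beta M}} .$$

The linear growth of the participation ratio reported in [2] thus sets in, for random coins, on the scale of the Heisenberg time. At every $0<t/M<\infty$ the limit law is non-Gaussian, because $V$ is not constant. For the CUE at $t=M$ its kurtosis is $27/8$.

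Breaking TR symmetry has no leading-order effect for $t\ll M$. It slows the walk at every positive value of $t/M$. In the ballistic range it divides the participation ratio by $\sqrt2$ and lowers the entropy by $\frac12\ln2$.

Our proofs concern random matrix coins. For a particular quantized chaotic map, such as the Harper map of [2], the same laws remain a prediction of random matrix universality. Part (a) has no upper limit on time, but we have not extended the entropy and participation results beyond $t\ll M^{3/2}/\ln M$.
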